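\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Pro}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\x}{\mathsf x}
\newcommand{\Pe}{\mathcal P}
\newcommand{\Ho}{\mathcal H}
\newcommand{\Ao}{\mathcal A}
\newcommand{\So}{\mathcal S}
\newcommand{\Lo}{\mathcal L}
\newcommand{\Go}{\mathcal G}
\newcommand{\Uo}{\mathcal U}
\newcommand{\Wo}{\mathcal W}
\newcommand{\Zo}{\mathcal Z}
\newcommand{\Fo}{\mathcal F}
\newcommand{\zsv}{\zeta^{\mm}_{\mathrm{sv}}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\Ib}{\overline{I}}
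\newcommand{\ob}{\overline{\omega}}
\newcommand{\dl}{\,d\lambda}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The motivic zig-zag theorem]{The motivic zig-zag theorem and the amplitudes of sequential graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brown and Schnetz proved that the amplitude of the zig-zag graph with $n$ loops is a rational multiple of $\zeta(2n-3)$, and predicted that this reflects the structure of the underlying motive. We prove that their formula holds for the motivic Feynman period. This is the first case of a theorem on all sequential graphs. We give a closed formula for their motivic amplitudes in single-valued multiple zeta values, and bound the coradical degree independently of the number of loops. The formula covers exponentially many primitive $\phi^4_4$ graphs at each loop order.
\end{abstract}
\maketitle

\section{Introduction}

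The zig-zag conjecture of Broadhurst and Kreimer \cite{BK} was proved by Brown and Schnetz \cite{BS}, and again by Derkachov, Isaev and Shumilov \cite{DIS}. It is an identity between real numbers, and concerns one graph at each loop order. We strengthen it to an identity between motivic periods, and extend it to a family of graphs of exponential size. No transcendence conjecture is assumed, and we do not use either of the earlier proofs.

\subsection{Statement of the theorem}
Let $G$ be a connected graph with $n$ loops and $2n$ edges, and let $\Psi_G=\sum_T\prod_{e\notin T}\alpha_e$, summed over spanning trees. The amplitude
$$
I_G=\int_{\alpha_1=1,\ \alpha_e>0}\frac{d\alpha_2\cdots d\alpha_{2n}}{\Psi_G^2}
$$
converges exactly when $G$ is primitive. In this case Bloch, Esnault and Kreimer \cite{BEK} wrote it as a period of a relative cohomology group $\mathrm{mot}_G$. This defines the motivic amplitude $I^{\mm}_G$ \cite{BrCosmic}, which carries an action of the motivic Galois group and satisfies $\mathrm{per}(I_G^{\mm})=I_G$. The zig-zag graph $Z_n$ has vertices $0,\dots,n$, an edge between any two which differ by $1$ or $2$, and one further edge from $0$ to $n$.

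\begin{thm}\label{main}
For all $n\geq3$,
\begin{equation}\label{IZ}
I^{\mm}_{Z_n}=4\frac{(2n-2)!}{n!\,(n-1)!}\Big(1-\frac{1-(-1)^n}{2^{2n-3}}\Big)\zeta^{\mm}(2n-3)\ .
\end{equation}
\end{thm}

Applying $\mathrm{per}$ gives the theorem of \cite{BS}. One cannot argue in the other direction, since $\mathrm{per}$ is not known to be injective. Every motivic period determines a smallest object of which it is a period \cite{BrNotes}, so we obtain the following statement, predicted in \cite[\S1.1]{BS}.

\begin{cor}
The smallest subquotient of $\mathrm{mot}_{Z_n}$ which has $I^{\mm}_{Z_n}$ as a motivic period is a non-split extension of $\Q(3-2n)$ by $\Q(0)$.
\end{cor}

\subsection{Sequential amplitudes}
Fix a unit vector $e\in\R^4$ and put $Q_0=\|x\|^2$, $Q_1=\|x-e\|^2$, $Q_2=Q_0Q_1$. Following Schnetz \cite{Graphical} and Drummond \cite{Drummond}, attach to a word $w=w_1\ldots w_k$ in the letters $0,1,2$ the integral
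\begin{equation}\label{Pw}
P(w)=\int\frac{\prod_{i=0}^{k+1}d^4x_i/\pi^2}{Q_2(x_0)\,Q_2(x_{k+1})\prod_{i=1}^kQ_{w_i}(x_i)\prod_{i=0}^k\|x_i-x_{i+1}\|^2}\ .
\end{equation}
It converges, and \S\ref{sectInt} lifts it to a motivic period $P^{\mm}(w)$.

These integrals are amplitudes of two kinds of graphs with $n=k+3$ loops. If $w$ has no letter $2$, let $S_w$ be the graph whose edges are the quadratic factors in the denominator of (\ref{Pw}), together with an edge from $0$ to $e$. The word $0\ldots0$ gives the wheel with $n$ spokes.

Next, let $W=w_0w_1\ldots w_kw_{k+1}$ be a word in which adjacent letters differ. The graph $G_W$ has vertices $u,v_0,\dots,v_{k+1},u'$. It consists of the path $v_0v_1\ldots v_{k+1}$ and three \emph{strands}. The strand $a\in\{0,1,2\}$ is a path from $u$ to $u'$ which visits, in order, the $v_i$ with $w_i=a$. Every vertex has degree at most four, and $G_{0101\ldots}=Z_n$.

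\begin{prop}\label{graphs}
The graphs $S_w$ and $G_W$ are primitive, with motivic amplitude $P^{\mm}(w)$. At least $2^{n-8}$ of the $\phi^4$ graphs $G_W$ with $n$ loops are pairwise non-isomorphic.
\end{prop}

For a word $v$ in $\x_0,\x_1$, let $\zsv(v)$ be the single-valued motivic multiple zeta value of \cite{BrSV}, extended linearly. As in \cite{BS}, words are integrated from the left, so that $\zsv(\x_1\x_0\x_0)=-2\zeta^{\mm}(3)$. These elements span an algebra $\Ho^{\mathrm{sv}}$. Put $\x_2=\x_1-\x_0$, and let $v\mapsto v^*$ be the substitution $\x_0\mapsto-\x_2$, $\x_2\mapsto-\x_0$.

\begin{defn}
Define a linear form $\kappa$ on words of length at least two by
$$
\kappa(\x_2v\x_0)=\zsv(v\x_0),\quad\kappa(\x_0v\x_2)=-\zsv(v^*\x_0),\quad\kappa(\x_0v\x_0)=\kappa(\x_2v\x_2)=0\ .
$$
A \emph{forest} is a set $\Fo$ of intervals $[i,j]$, with $1\leq i\leq k$ and $i<j\leq2k+3-i$, which have distinct left ends and are pairwise nested or disjoint. Let $c(\Fo)$ be the number of its intervals with $i+j=2k+3$. The linear map $C_\Fo$ acts on a word of length $2k+2$ as follows. Take the intervals in decreasing order of their left ends, and replace the subword $v$ which currently occupies each one by $\kappa(v)\,\x_1$.
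\end{defn}

\begin{thm}\label{formula}
For every word $w$, let $v_w=\x_{w_k}\ldots\x_{w_1}(\x_0\x_1-\x_1\x_0)\x_{w_1}\ldots\x_{w_k}$. Then
\begin{equation}\label{forest}
P^{\mm}(w)=(-1)^k\sum_{\Fo}2^{-c(\Fo)}\,\zsv\big(C_\Fo(v_w)\,\x_0\big)\ ,
\end{equation}
where the sum is over all forests, including the empty one. In particular, $P^{\mm}(w)$ lies in $\Ho^{\mathrm{sv}}$ and has weight $2k+3$.
\end{thm}

There is much cancellation in (\ref{forest}) when $w$ is close to a constant or an alternating word. Let $d_1(w)$ be the number of non-zero letters of $w$. Let $d_2(w)$ be the largest number of pairs of equal adjacent letters in a word obtained from $w$ by replacing each $2$ by $0$ or $1$. Let $d(w)$ be the minimum of $d_1$ and $d_2$ over the six relabellings of the letters of $w$. The (coradical) degree of a motivic period is recalled in \S\ref{sectPer}.

\begin{thm}\label{degree}
The amplitude $P^{\mm}(w)$ has degree at most $2d(w)+1$. If $d(w)=0$, it is a rational multiple of $\zeta^{\mm}(2k+3)$.
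\end{thm}

The words with $d(w)=0$ are those of the wheels and the zig-zags. For the wheels, the numerical value \cite{Broadhurst} fixes the multiple, and the motivic amplitude is $\binom{2n-2}{n-1}\zeta^{\mm}(2n-3)$. The $A$ and $B$ families of $\phi^4$ periods in \cite{Graphical} correspond to words with a single letter $2$. They have degree at most $3$ and $5$ respectively, at every loop order.

\subsection{Some remarks}
The closest earlier work is \cite{Graphical}. It gives an algorithm for the real numbers $P(w)$, shows that they are single-valued multiple zeta values, and evaluates them modulo products. That evaluation is the term $\Fo=\emptyset$ of (\ref{forest}). See also \cite{Drummond,HJ}. On the motivic side, parts of the cohomology of the wheel and zig-zag hypersurfaces were computed in \cite{BEK,Doryn}. The study of the Galois action on $\phi^4$ amplitudes in \cite{PS} assumes that $\mathrm{per}$ is injective. Formula (\ref{forest}) and Goncharov's coaction formula \cite{Go} determine this action unconditionally for the graphs $G_W$.

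The graphs $G_W$ are not products of smaller ones. In the completed graph, the double triangle reduction \cite{Census} at the edge $uv_0$ deletes the first letter of $W$, so all of them have ancestor $K_5$.

As an example, only the empty forest contributes for $w=001$, and
$$
P^{\mm}(001)=\zsv(\x_1\x_0^2\x_1\x_0^3\x_1\x_0)-\zsv(\x_1\x_0^3\x_1\x_0^2\x_1\x_0)\ \in\ \Q\,\zeta^{\mm}(9)+8\,\zeta^{\mm}(3)^3\ .
$$
So Theorem \ref{degree} is sharp for $d=1$. We do not prove that it is sharp for larger $d$, nor that $d(w)>0$ excludes a single zeta value.

In \S2 we set up enough calculus to compute with motivic periods in position space. In \S3 we apply it to the single-valued polylogarithms of \cite{BrSVP}, and \S4 proves Theorem \ref{formula} by the method of graphical functions \cite{Graphical}. In \S5 we take a square root of the Green operator, which turns the zig-zag into a convolution on $\C^\times$. This step is a single-valued analogue of the iterated beta integrals of Hirose and Sato \cite{HS}. The final Fourier sum is of the kind found in \cite{DIS}.

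\section{Preliminaries}

\subsection{Reminders on motivic periods}\label{sectPer}
Let $\Pe$ be the ring of motivic periods for the Betti and de Rham realisations over $\Q$ \cite{BrNotes}. Take a smooth variety $X$ of dimension $n$ over $\Q$, a closed subvariety $B$ of smaller dimension, a regular $n$-form $\omega$, and $\sigma\in H_n(X(\C),B(\C))$. They define an element $[X,B,\omega,\sigma]\in\Pe$. This symbol is bilinear, multiplicative, and functorial in $(X,B)$. In particular it does not change when $B$ is enlarged. The ring $\Pe$ contains $\overline{\Q}$ and an invertible lift of $\pi$, and the real Frobenius acts on it as complex conjugation.

An element has \emph{degree} at most $D$ if it is killed by the $(D+1)$-th power of the augmentation ideal of the unipotent radical of the de Rham Galois group. This filtration is multiplicative and stable under conjugation. Algebraic numbers and $\pi^{\pm1}$ have degree $0$.

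By \cite{BrMTZ} and \cite[\S7]{BrSV}, the algebra of motivic multiple zeta values is isomorphic to $\Q\langle f_3,f_5,\dots\rangle\otimes\Q[f_2]$ in such a way that $\Ho^{\mathrm{sv}}$ lies in the first factor. There the degree is the length of words, and $f_N$ is a multiple of $\zeta^{\mm}(N)$. Since all letters have odd weight, we have:
\begin{itemize}
\item[(SV)] A non-zero element of $\Ho^{\mathrm{sv}}$ of odd weight $N$ has odd degree. If the degree is $1$, it lies in $\Q\,\zeta^{\mm}(N)$.
\end{itemize}

\subsection{Motivic integrals}\label{sectInt}
An \emph{integrand} is a function $f:\R^n\to\C$ which is semi-algebraic over $\Q$, taken up to null sets. Integrable always means absolutely integrable. A \emph{model} of $f$ is a tuple $(X,B,\omega,\sigma)$ as above, where $\sigma$ is a compact semi-algebraic chain. We require that, up to sets of smaller dimension, $\sigma$ is parametrised semi-algebraically by a subset of $\R^n$ outside which $f=0$, and that $\omega$ pulls back to $f\,dx$.

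\begin{lem}\label{rules}
An integrable integrand $f$ has a model, and $\int^{\mm}f=[X,B,\omega,\sigma]$ does not depend on the model. Its period is $\int f$. The following rules of \cite{KZ} hold for $\int^{\mm}$:
\begin{itemize}
\item[(a)] linearity, and the product formula for $f(x)g(y)$;
\item[(b)] semi-algebraic change of variables;
\item[(c)] $\int^{\mm}_{a(x)<y<b(x)}\partial_yF=\int^{\mm}\big(F(x,b(x))-F(x,a(x))\big)$, if $a,b,F$ are semi-algebraic, $F$ is continuous in $y$, and $\partial_yF$ is integrable.
\end{itemize}
\end{lem}

\begin{proof}
Let $f_1,\dots,f_r$ be real integrands. As in \cite{BB}, resolve the Zariski closure of their common graph in $\Pro^{n+r}$. We obtain a smooth projective variety $Y$ and a strict normal crossing divisor $E$, containing the zeros and poles of $dx$ and of the $f_i$. We can arrange that the graph is, up to a null set, a union of components of $(Y\setminus E)(\R)$. Let $\sigma$ be its closure. Locally $\sigma$ is a union of orthants, on which $f_i\,dx$ is zero or a monomial times a unit. Hence $f_i$ is integrable if and only if no pole of $f_i\,dx$ meets $\sigma$. Removing the poles and an ample divisor without real points gives a common model. In it, $X$ is affine, $B$ has normal crossings, and $\sigma\subset X(\R)$. For complex $f$, treat the real and imaginary parts together and extend scalars to $\Q(i)$.

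Now take two models $X,X'$ of $f$. A cell on which $f=0$ contributes nothing: either it lies in a subvariety of smaller dimension, which we add to $B$, or $\omega$ vanishes on its component. The remaining cells map to $X\times X'$. The Zariski closure of the image has dimension $n$, because all coordinates are algebraic functions of $x$. On a resolution $X''$ of this closure, $\omega$ and $\omega'$ agree on the cells, which are Zariski dense and totally real, and so agree identically. The cells lift to a compact chain, since $X''\to X\times X'$ is proper. After enlarging $B$ and $B'$, functoriality identifies both symbols with that of $X''$.

Rule (b) follows, and (a) follows by using common models and products of models. For (c) we may assume that $F$ is real, and, after subdividing, strictly monotone in $y$. The substitution $v=(F-F|_a)/(F|_b-F|_a)$ turns the left side into the product of the right side and $\int_0^1dv=1$.
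\end{proof}

The blow-up of \cite{BEK} is a model of $\Psi_G^{-2}$, so $I_G^{\mm}=\int^{\mm}\Psi_G^{-2}$. We always read $\log t$ as $\int_1^tdu/u$, with $u$ a further integration variable.

\subsection{Fubini's theorem}
We shall need to substitute identities between inner integrals into an outer integral. The difficulty is that the intermediate steps of such an identity need not be integrable in the outer variables. We overcome it by analytic continuation in an exponent, in the manner of Bernstein \cite{Be}.

\begin{lem}\label{continuation}
Take finitely many $c_l\in\Pe$, integrable integrands $f_l$, and semi-algebraic functions $t_l$ with $0<t_l\leq1$ almost everywhere. Put
$$
m(j,k)=\sum_lc_l\int^{\mm}f_l\,t_l^{\,j}\log^kt_l\ .
$$
If $m(j,k)=0$ for all $j\geq2$ and $k\geq0$, then $m(0,0)=0$.
\end{lem}

\begin{proof}
We may assume that the $f_l$ are real. We omit the index $l$; the complexes below are to be summed over $l$. Choose a model as in the first part of the previous proof. As $t$ is bounded, we may suppose that it is regular on $X$, with zeros in $B$. Let
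$$
K^p=\Gamma\big(X,\Omega^p(\log B)(-B)\big),\qquad\nabla_s=d+s\,d\log t\wedge\ .
$$
The residues of $\nabla_s$ along $t=0$ are not integers. Therefore $K\otimes\Q(s)\to K[1/t]\otimes\Q(s)$ is a quasi-isomorphism \cite[\S2]{EV}. The cohomology is finite-dimensional, being the relative de Rham cohomology of a regular connection \cite{De}. So the classes of $t^i\omega$, $i\geq0$, are linearly dependent. In $K[1/t]$ we may divide a relation by a power of $t$, at the cost of shifting $s$. Returning to $K$ and clearing denominators, we find
\begin{equation}\label{recur}
\sum_{i\geq0}p_i(s)\,t^i\omega=\nabla_s\eta,\qquad p_i\in\Q[s],\quad p_0\neq0,\quad\eta\in K^{n-1}[s]\ .
\end{equation}

We claim that, for $\alpha\in K^{n-1}$ and $k\geq0$,
\begin{equation}\label{parts}
\int^{\mm}_\sigma\big(\log^kt\;d\alpha+k\log^{k-1}t\;d\log t\wedge\alpha\big)=0\ .
\end{equation}
Using a semi-algebraic $C^1$ partition of unity, we may suppose that $\alpha=g\,dx_2\cdots dx_n$ in a chart. Here $g$ has compact support, and vanishes on $x_1=0$ if this is a component of $B$. Write $\log^kt$ as $(-1)^kk!$ times the integral of $\prod du_i/u_i$ over $t<u_1<\dots<u_k<1$. Apply (c) in the variable $x_1$. In the boundary terms, which lie on $u_1=t(x)$, change variable from $u_1$ to $x_1$. All terms are integrable, because $\partial_1g$ and $g\,\partial_1t/t$ are bounded. This proves (\ref{parts}).

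Let $M_j=\sum_km(j,k)\delta^k/k!\in\Pe[[\delta]]$. Put $s=j+\delta$ in (\ref{recur}), multiply by $t^{j+\delta}$, and expand in $\delta$. By (\ref{parts}),
$$
\sum_ip_i(j+\delta)M_{j+i}=0\qquad\text{for all }j\geq0\ .
$$
Since $p_0(j+\delta)$ is not a zero divisor, $M_1=0$, and then $M_0=0$.
\end{proof}

\begin{defn}
A \emph{family} over $\R^d$ is an integrand $\varphi(x,u)$, $x\in\R^d$, whose \emph{norm} $\int|\varphi(x,u)|\,du$ is finite for almost all $x$. Families are multiplied using separate variables $u$. A $\Pe$-linear combination $\Phi=\sum c_l\varphi_l$ is \emph{null} if $\int^{\mm}\Phi\psi=0$ for every family $\psi$ such that all $\varphi_l\psi$ are integrable.
\end{defn}

\begin{lem}\label{test}
Let $\chi_1,\dots,\chi_r$ be families. To prove that $\Phi$ is null, it suffices to test it against those $\psi$ for which the $\chi_i\psi$ are also integrable.
\end{lem}

\begin{proof}
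For any family $\chi$ there is a non-zero rational function $t(x)$, with $0\leq t\leq1$, such that $t\chi$ is integrable. To see this, choose the resolution $Y$ in Lemma \ref{rules} so that it maps to $\Pro^d$. A polar component which meets $\sigma$ contains a face of $\sigma$. It cannot dominate $\Pro^d$, since the norm would then be infinite on an open set. So we may take for $t$ a high power of a function which is regular on $\Pro^d(\R)$ and vanishes on the images of these components.

Given $\psi$, choose one such $t$ for all the $\chi_i\psi$. Then $\psi\,t^j\log^kt$ is an allowed test family for $j\geq2$. Apply Lemma \ref{continuation}.
\end{proof}

It follows that the null combinations form an ideal. We call the elements of the quotient \emph{period functions}, and write them as $\Phi(x)=\int\Phi(x,u)\,du$. Restricting the support gives period functions on a semi-algebraic subset. Over $\R^0$ they are the elements of $\Pe$.

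\begin{prop}\label{fubini}
\begin{enumerate}
\item Rules \textup{(a)--(c)}, applied to the variables $u$ with $x$ as a parameter, give equalities of period functions. Period functions can be pulled back along generically submersive semi-algebraic maps.
\item If $\Phi(x,y)$ is null, and each of its terms is a family over $x$, then $\int\Phi(x,y)\,dy$ is null.
\item Suppose that $\Phi(x)=\Xi(x,\varepsilon)$ for $0<\varepsilon<\varepsilon_0(x)$, with $\varepsilon_0$ semi-algebraic, and that every term of $\Xi$ has norm at most $C(x)\varepsilon^{1/2}$. Then $\Phi=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), Lemma \ref{test} allows us to assume that the product of $\psi$ with every term involved is integrable. The rules then apply to the total integral. A generic submersion is piecewise a projection, after a change of variables. For a projection, Lemma \ref{test} with $\chi=1$ allows us to assume that $\psi$ is integrable, and thus a family over the base.

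Part (2) holds because a test family over $x$ is also one over $(x,y)$.

For (3), put $\Xi'(x,y)=\Xi(x,\varepsilon_0(x)y^{-4})$ for $y>1$. Its terms have norm $O(y^{-2})$, and $\Xi'(x,y)-\Xi'(x,y+1)$ is null. By (2),
$$
0=\int_1^\infty\big(\Xi'(x,y)-\Xi'(x,y+1)\big)\,dy=\int_1^2\Xi'(x,y)\,dy=\Phi(x)\ .\qedhere
$$
\end{proof}

By (2), the integral of a period function may be computed with any representative whose terms are integrable. We call terms as in (3) \emph{small}.

\subsection{Smooth period functions}
A period function is \emph{smooth} if, on each set $U$ of a finite semi-algebraic open cover, it is represented by families which are real analytic on $U\times[0,1]^r$ and are integrated over the cube. An example is $\log|z|^2$ on $\C^\times$.

Suppose that such a combination $\Phi$ is null. Then so are its derivatives, taken under the integral sign, because by (c) they differ from difference quotients by small terms. Its pull-back along any semi-algebraic map $f$ is also null. Indeed, $\Phi(f(x))$ differs by small terms from $\Phi(f(x)+\varepsilon v)$, with $v$ ranging over a cube, and the latter is null.

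Thus smooth period functions have well-defined derivatives, and values at algebraic points. Rule (c) and partitions of unity give Stokes' formula on compact domains with smooth boundary, which may depend on parameters. They also show that a smooth period function with zero differential on a connected open set is constant.

From now on, all integrals are motivic and all identities are between period functions, unless we say otherwise. We write $d\lambda=d^2z/\pi$ for the normalised area measure on $\C$.

\section{Single-valued motivic polylogarithms}

Let $\Sigma$ be $\{0,1\}$ or $\{0,1,-1\}$. For $a\in\Sigma$ take a letter $\x_a$ and put $\omega_a=1/(z-a)$. Let $\x_\infty=-\sum\x_a$. The \emph{depth} of a word is its number of letters other than $\x_0$. At $p=0,\pm1,\infty$ we use the local coordinate $y=z$, $1\mp z$, $1/z$ respectively.

\subsection{Construction}
Let $f$ be a smooth period function on a convex set, whose integrands are holomorphic in $z$. By (c), $(z-z_0)\int_0^1f(z_0+u(z-z_0))\,du$ is a primitive of the same kind. By induction on the length of words, the equation
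$$
dL=L\sum_a\x_a\omega_a\,dz
$$
therefore has invertible smooth solutions on convex subsets of $\C\setminus\Sigma$. Near each $p\in\Sigma\cup\{\infty\}$ it has a solution $y^{\x_p}h_p$, where $h_p$ is smooth and holomorphic at $p$, and $h_p(p)=1$. Two solutions differ by a constant series on the left. Continue $L=z^{\x_0}h_0$ along fixed paths, straight in the case $p=1$, and write $L=\Zo_p\,y^{\x_p}h_p$ near $p$.

\begin{lem}\label{assoc}
For $a\in\Sigma$, the coefficients of $\Zo_a$ are the motivic iterated integrals from $0$ to $a$ of \cite{DG,BrMTZ}. The coefficient of $v$ has degree at most the depth of $v$.
\end{lem}

\begin{proof}
The transport of solutions along a polygonal path between rational points of $\C\setminus\Sigma$ is given by integrals over simplices. The corresponding motivic iterated integrals are defined by models of these integrals, by Beilinson's construction \cite[\S3]{DG}. So the two agree.

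It remains to treat the end points. Let $N$ be the value of $y^{\x_a}h_a$ at a rational point $z_0$ near $a$. Let $N'$ be the motivic series of the path from the tangential base point at $a$ to $z_0$. The transport along a loop from $z_0$ around $a$ equals both $N^{-1}e^{2\pi i\x_a}N$ and $N'^{-1}e^{2\pi i\x_a}N'$. Hence $N'N^{-1}$ commutes with $\x_a$, and is a power series in $\x_a$. It equals $1$, because $N$ and $N'$ both become $y(z_0)^{\x_a}$ when the other letters are set to zero.

In Goncharov's formula \cite{Go}, an infinitesimal Galois action removes a subword. Subwords of depth $0$ contribute nothing, since the non-zero points of $\Sigma$ are roots of unity. So each such action lowers the depth.
\end{proof}

Let $\Ao$ be the ring of smooth period functions $H$ on $\C\setminus\Sigma$ which, near each $p\in\Sigma\cup\{\infty\}$, are finite sums $\sum_jH_j\log^j|y|^2$ with $H_j$ smooth at $p$. The polynomial $\sum_jH_j(p)T^j$ is the \emph{leading part} of $H$ at $p$, and we put $H(p)=H_0(p)$. The leading part is well defined: to recover its top coefficient, apply $|y|\,\partial/\partial|y|$ repeatedly and use Proposition \ref{fubini}(3).

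We now repeat the construction of \cite{BrSVP}. Let $\dagger$ denote complex conjugation followed by reversal of words. By induction on length, the equations
$$
\x_a'=\Wo_a\x_a\Wo_a^{-1},\qquad\Wo_a=\Zo_a^\dagger(\x')\,\Zo_a(\x)\qquad(a\in\Sigma)
$$
have a unique solution, and $\x_0'=\x_0$. The same induction and Lemma \ref{assoc} bound the degrees of the coefficients. The coefficient of $v$ in $\Wo_a$ has degree at most $\mathrm{depth}(v)$. For $a\neq0$, its coefficient in $\x_a'$ has degree at most $\mathrm{depth}(v)-1$. If $\Sigma=\{0,1\}$, these equations are the ones which define $\Wo_1=\sum_v\zsv(v)\,v$ in \cite[\S\S5--6]{BrSV}.

Put $\Lo=L^\dagger(\x')\,L(\x)=\sum_v\Lo_v\,v$. Near $a\in\Sigma$ it equals $h_a^\dagger(\x')\,\Wo_a\,|y|^{2\x_a}h_a$, so it is single-valued. Triviality of the monodromy at infinity then gives an expansion of the same form there. Hence $\Lo_v\in\Ao$, the leading part of $\Lo$ at $a$ is $\Wo_ae^{T\x_a}$, and
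\begin{equation}\label{dL}
\partial\Lo=\Lo\sum_a\x_a\omega_a,\qquad\dbar\Lo=\sum_a\x_a'\ob_a\,\Lo\ .
\end{equation}

Let $\So$ be the $\Pe$-span of the $\Lo_v$. Let $\So_D$ be spanned by the $c\,\Lo_v$ with $\deg c+\mathrm{depth}(v)\leq D$. If $H\in\So_D$ and $a\in\Sigma$, then $H(a)$ has degree at most $D$.

\subsection{Green's formula}
A \emph{density} is a sum $\chi=\sum_{a,b\in\Sigma}\omega_a\ob_b\,h_{ab}$ with $h_{ab}\in\Ao$. In the local coordinate at $p$, the form $\chi\dl$ is $|y|^{-2}\dl(y)$ times a function which has a leading part. We call $\chi$ \emph{convergent} if all these leading parts vanish. It then has a local representative of norm $O(|y|^{-3/2})$ at each $p$, and we can define
$$
\Uo\chi(z)=\int_\C\log|z-z'|^2\,\chi(z')\dl(z')\ .
$$
A function is \emph{odd} if it changes sign under $z\mapsto\overline z$. The leading parts of an odd function vanish, so odd densities are convergent.

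\begin{lem}\label{green}
Let $H\in\Ao$, and suppose that $\chi=\partial\dbar H$ is a convergent density. Then the leading part of $H$ at $a\in\Sigma$ has the form $H(a)+c_aT$, and
$$
\Uo\chi=H-H(\infty)-\sum_{a\in\Sigma}c_a\log|z-a|^2\ .
$$
\end{lem}

\begin{proof}
The leading part of $\chi$ at $p$ is the second derivative of that of $H$, which is therefore linear. After subtracting from $H$ the last two terms in the formula, we may assume that its leading parts are constant at finite points and a multiple of $T$ at infinity.

Fix $z$ as a parameter and put $\ell=\log|z'-z|^2$. We have $d(\ell\,\dbar H+H\,\partial\ell)=\ell\,\partial\dbar H$, as differential forms in $z'$. Apply Stokes' formula on $|z'|\leq1/\varepsilon$, with discs of radius $\varepsilon$ around $z$ and $\Sigma$ removed. The circle around $z$ gives $H(z)$, up to small terms. The circles around $\Sigma$ give small terms. On the outer circle, the only term which is not small is a multiple of $\log|z'|^2\,d\log|z'|^2$, which vanishes there. The integral over the removed region is small. Proposition \ref{fubini}(3) completes the proof.
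\end{proof}

In particular, an element of $\Ao$ killed by $\partial$ or by $\dbar$ is constant. For $h\in\So$, there is therefore at most one $I_ah\in\Ao$ with
$$
\partial I_ah=\omega_ah,\qquad(I_ah)(0)=0\ ,
$$
and at most one $\Ib_ah$ with $\dbar\,\Ib_ah=\ob_ah$ and $(\Ib_ah)(0)=0$.

\begin{lem}\label{primitives}
The operators $I_a$ and $\Ib_a$ are defined on $\So$. They preserve $\So_D$ if $a=0$, and map it to $\So_{D+1}$ otherwise.
\end{lem}

\begin{proof}
By (\ref{dL}), $I_a\Lo_v=\Lo_{v\x_a}$ and
$$
\Ib_a\Lo_v=\Lo_{\x_av}-\sum_{b\neq0}\ \sum_{\x_av=uu',\ |u|\geq2}(\x_b')_u\,\Ib_b\Lo_{u'}\ .
$$
Use induction on the length of $v$, and the bound $\deg(\x_b')_u\leq\mathrm{depth}(u)-1$.
\end{proof}

Say that a density has \emph{depth at most $D$} if each $h_{ab}$ lies in $\So_{D-r}$, where $r$ is the number of non-zero entries of $(a,b)$.

\begin{cor}\label{potential}
If $\chi$ is convergent of depth at most $D$, then $\Uo\chi\in\So_D+\Pe$ and $(\Uo\chi)(\infty)=0$.
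\end{cor}

\begin{proof}
Apply Lemma \ref{green} to $H=\sum I_a\Ib_bh_{ab}\in\So_D$. Since the leading part of $\Lo$ is $\Wo_ae^{T\x_a}$, the term $c_a\log|z-a|^2=c_a\Lo_{\x_a}$ lies in $\So_D$.
\end{proof}

\section{Proof of theorem \ref{formula}}

In this section $\Sigma=\{0,1\}$. We put $\omega_2=\omega_1-\omega_0$, and extend $I$ and $\Ib$ linearly in the letter, so that $I_2=I_1-I_0$.

\subsection{The commutator of the two primitives}
That $I$ and $\Ib$ fail to commute also plays a role in the algorithm of \cite{Graphical}. We need an exact expression for the commutator.

\begin{lem}\label{commutator}
For $a,b\in\{0,1,2\}$ and every word $v$,
\begin{align}
(\Ib_bI_a-I_a\Ib_b)\,\Lo_v&=\kappa(\x_bv\x_a)\,\Lo_{\x_1}\ ,\label{comm}\\
\Ib_b\,\Lo_v&=\Lo_{\x_bv}+\sum_{v=v'v'',\ |v'|\geq1}\kappa(\x_bv')\,\Lo_{\x_1v''}\ .\label{prefix}
\end{align}
\end{lem}

\begin{proof}
The left side of (\ref{comm}) is killed by $\partial\dbar$. By Lemma \ref{green} it equals $c+c_0\Lo_{\x_0}+c_1\Lo_{\x_1}$. For $a,p\in\{0,1\}$, the coefficient of $T$ in the leading part of $I_ah$ or $\Ib_ah$ at $p$ is $\delta_{ap}h(p)$. Taking $p=0$ gives $c=c_0=0$.

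Suppose that $a=0$ and take $p=1$. We find $c_1=0$ if $b=0$, and $c_1=(I_0\Lo_v)(1)=\zsv(v\x_0)$ if $b=2$.

The involution $z\mapsto z/(z-1)$ fixes $0$ and acts on the forms $\omega_adz$ by $*$. By uniqueness of primitives, it sends $\Lo_v$ to $\Lo_{v^*}$, and so $\Lo_{\x_1}$ to $-\Lo_{\x_1}$. Since $\kappa(v^*)=-\kappa(v)$, it transforms the case $a=0$ into the case $a=2$. This proves (\ref{comm}), by linearity. Formula (\ref{prefix}) follows by induction on $|v|$, starting from $\Ib_b1=\Lo_{\x_b}$.
\end{proof}

Define elements of $\So$ by
\begin{equation}\label{Fdef}
F_\emptyset=\Lo_{\x_0\x_1}-\Lo_{\x_1\x_0},\qquad F_{wa}=-\tfrac12\big(\Ib_aI_a+I_a\Ib_a\big)F_w\ .
\end{equation}
The reflection $z\mapsto\overline z$ interchanges $I_a$ and $\Ib_a$. As $\kappa$ vanishes on words of length two, $F_\emptyset$ is odd, and hence so is every $F_w$.

\subsection{Reduction to the upper half-plane}
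On the upper half-plane $\HH$, put
$$
V_a=|\omega_a|^2,\qquad s=\im(z)\,V_2=\frac{\omega_0\ob_1-\omega_1\ob_0}{2i},\qquad g(z,z')=\log\frac{|z-\overline{z'}|^2}{|z-z'|^2}\ .
$$
Let $\Go$ be the integral operator with the positive kernel $g$ and measure $d\lambda$. Define $\varphi_\emptyset=\Go s$ and $\varphi_{wa}=\Go V_a\varphi_w$.

\begin{lem}\label{phi}
These integrals converge, $2i\varphi_w=F_w$, and
$$
4\int_\HH s\,\varphi_w\dl=(I_0F_w)(1)\ .
$$
\end{lem}

\begin{proof}
For an odd density $\chi$ we have $\Go\chi=-\Uo\chi$. Also
$$
\partial\dbar F_\emptyset=-2is,\qquad\partial\dbar F_{wa}=-V_aF_w\ .
$$
Since the $F_w$ are odd, Lemma \ref{green} gives $F_\emptyset=2i\,\Go s$ and $F_{wa}=\Go V_aF_w$. Suppose that $2i\varphi_w=F_w$. The integrand defining $\varphi_w$ is positive, so its norm is its numerical value, which is $O(|y|^{1/2})$ at $0,1,\infty$. Thus $\varphi_{wa}$ and $\int s\varphi_w$ converge, and Proposition \ref{fubini}(2) gives $2i\varphi_{wa}=F_{wa}$.

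Because $F_w$ is odd,
$$
\int_\C\omega_0\ob_2F_w\dl=i\int_\C sF_w\dl=-4\int_\HH s\varphi_w\dl\ .
$$
The integrand on the left is $\partial(\ob_2I_0F_w)$, and $I_0F_w$ has constant leading parts. Stokes' formula, applied as in Lemma \ref{green}, evaluates the integral as $(I_0F_w)(0)-(I_0F_w)(1)$.
\end{proof}

To $x\in\R^4$ associate $z=x\cdot e+i\|x^\perp\|\in\HH$, where $x^\perp$ is the component orthogonal to $e$. Then $1/Q_a(x)=V_a(z)$. Integrating over the direction of $x'^\perp$ in cylindrical coordinates gives
\begin{equation}\label{angular}
\int\frac{d^4x'}{\pi^2}\,\frac{\varphi(z')/\im z'}{\|x-x'\|^2}=\frac{(\Go\varphi)(z)}{\im z},\qquad\int\frac{d^4x}{\pi^2}\,\frac{V_2\varphi}{\im z}=4\int_\HH s\varphi\dl\ .
\end{equation}
These identities use only rules (a) and (b), with positive integrands. We conclude that (\ref{Pw}) converges, and that
\begin{equation}\label{chain}
P^{\mm}(w)=4\int_\HH s\;\Go V_{w_k}\Go\cdots V_{w_1}\Go s\dl=(I_0F_w)(1)\ .
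\end{equation}
The six hyperbolic isometries of $\HH$ which permute $0,1,\infty$ preserve $g$ and $s\dl$, and realise all permutations of the three measures $V_a\dl$. Hence $P^{\mm}(w)$ is unchanged when the letters are relabelled.

\subsection{The sum over forests}
By (\ref{prefix}), the operator $\frac12(\Ib_aI_a+I_a\Ib_a)$ acts on the index $v$ of $\Lo_v$ as follows. First form $\x_av\x_a$. Then either leave this word as it is, or replace one initial segment $u$ of length at least two by $\kappa(u)\x_1$. The segment carries the factor $\frac12$ if it is the whole word, and $1$ otherwise.

The $m$-th step of (\ref{Fdef}) adds the letters of $v_w$ in positions $i=k+1-m$ and $2k+3-i$. Choosing a segment at this step amounts to choosing an interval $[i,j]$, with $j\leq2k+3-i$, which contains or is disjoint from each interval chosen before. Therefore
$$
F_w=(-1)^k\sum_\Fo2^{-c(\Fo)}\Lo_{C_\Fo(v_w)}\ ,
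$$
and (\ref{chain}) gives (\ref{forest}). If $u$ has length $r$, then $\kappa(u)$ has weight $r-1$, so every term has weight $2k+3$. This proves Theorem \ref{formula}.

\subsection{Proof of proposition \ref{graphs}}
We first check that the usual passage to position space is motivic.

\begin{lem}\label{position}
Let $G$ be connected, with $n$ loops and $2n$ edges. Place two vertices at $0$ and $e$, and integrate the product of the propagators $\|x-x'\|^{-2}$ over the other vertices, with measure $d^4x/\pi^2$. If this integral converges, then $G$ is primitive and the integral equals $I_G^{\mm}$.
\end{lem}

\begin{proof}
Let $q_1,\dots,q_{2n}$ be the squared lengths of the edges. By rescaling and (c),
$$
\prod_jq_j^{-1}=(2n-1)!\int_{\beta_1=1,\ \beta_j>0}\Big(\sum_j\beta_jq_j\Big)^{-2n}d\beta\ .
$$
Let $\Psi^*=\sum_T\prod_{j\in T}\beta_j$, and let $\Lambda$ be the weighted Laplacian with the two fixed vertices deleted. By the matrix-tree theorem, an affine change of the $4n-4$ position variables turns $\sum\beta_jq_j$ into $(1+\|x\|^2)\Psi^*/\det\Lambda$. Its Jacobian is $(\det\Lambda)^{-2}(\Psi^*/\det\Lambda)^{2n-2}$. Polar coordinates in $2n-2$ planes give
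$$
\int(1+\|x\|^2)^{-2n}\,d^{4n-4}x=\frac{\pi^{2n-2}}{(2n-1)!}\ .
$$
We are left with $\int d\beta/(\Psi^*)^2$, which becomes $I^{\mm}_G$ on setting $\beta_j=1/\alpha_j$. All integrands are positive, so convergence is preserved at each step.
\end{proof}

This settles the case of $S_w$. For a triangle $p=(p_0,p_1,p_2)$ in $\R^4$, let $A(p)$ be twice its area, and let $z(p)\in\HH$ be the point such that $p$ is similar to $(0,1,z(p))$. By (\ref{angular}),
$$
\int\frac{d^4u}{\pi^2}\prod_a\|u-p_a\|^{-2}=\frac{\varphi_\emptyset(z(p))}{A(p)}\ .
$$
Let $a\neq b$, and let $p'$ be obtained from $p$ by moving $p_b$ to $p_b'$. Then
\begin{equation}\label{step}
\int\frac{d^4p_b}{\pi^2}\,\frac{\varphi(z(p))}{A(p)\,\|p_b-p_a\|^2\,\|p_b-p_b'\|^2}=\frac{(\Go V_a\varphi)(z(p'))}{A(p')}\ .
\end{equation}
For $b=2$ this is (\ref{angular}) after a similarity. The other cases follow by relabelling the triangle. Indeed, relabelling moves $z(p)$ by one of the six isometries above, and $\im(z)^2V_a(z)$ is the squared sine of the angle at $p_a$.

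Now integrate over the vertices of $G_W$ in the order $u,v_0,\dots,v_{k-1}$. At each stage let $p_a$ be the first remaining vertex on strand $a$. The vertex $v_{i-1}=p_{w_{i-1}}$ has two remaining edges, one to $v_i=p_{w_i}$ and one along its strand. By (\ref{step}), integrating over it applies $\Go V_{w_i}$. At the end we have $\varphi_w/A$ and the three edges of the triangle $v_k,v_{k+1},u'$. Take as fixed vertices those on strands $0$ and $1$. The second formula of (\ref{angular}) gives $P^{\mm}(w)$.

Finally, for $i<k$ the vertex $v_{i+1}$ is the only neighbour of $v_i$ in the current triangle $p$. So $G_W$ and the pair $(u,v_0)$ determine $w_0\ldots w_k$ up to relabelling. There are $2^{n-4}$ such words. There are at most $12$ such pairs in a given graph, since $u$ is one of four trivalent vertices. This proves the proposition.

\section{Proof of the motivic zig-zag theorem}

By Lemma \ref{primitives}, $F_w\in\So_{2d_1(w)+1}$. Hence (\ref{chain}) gives
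\begin{equation}\label{d1}
\deg P^{\mm}(w)\leq2d_1(w)+1\ .
\end{equation}
To prove the corresponding bound for $d_2$, we move the integral to a double cover of the $z$-plane.

\subsection{A square root of the Green operator}
Let $R$ be the operator on $\HH$ with the positive symmetric kernel
$$
\rho(z,z')=|z-z'|^{-1}-|z-\overline{z'}|^{-1}\ .
$$
We extend functions on $\HH$ to odd functions on $\C$, so that $R$ is convolution with $1/|z|$. Put
$$
z=\frac{(t+1)^2}{4t},\qquad\mu_0=\frac{t+1}{2\sqrt t},\qquad\mu_1=\frac{t-1}{2\sqrt t}\ .
$$
Then $\mu_a^2=z-a$ and $dz=\mu_0\mu_1\,dt/t$. The functions $M_{ab}=\mu_a\overline{\mu}_b$ are single-valued in $t$. Under the deck transformation $t\mapsto1/t$, they are invariant if $a=b$ and change sign if $a\neq b$. Define
$$
\gamma(t,t')=\log\frac{|tt'|}{|t-t'|^2},\qquad k_{ab}(z,z')=\sum_{t'\mapsto z'}\frac{\gamma(t,t')}{M_{ab}(t)M_{ab}(t')}\ .
$$

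\begin{lem}\label{kernels}
We have $R^2=\Go$, and, for $a,b\in\{0,1\}$,
\begin{gather}
\int_\C\frac{\omega_a(\xi)\ob_b(\xi)\,\rho(\xi,z')}{|z-\xi|}\dl(\xi)=k_{ab}(z,z')-k_{ab}(z,\overline{z'})\ ,\label{kab}\\
Rs=\frac{\log|t|^2}{2i}\Big(\frac1{M_{01}}-\frac1{M_{10}}\Big)\ .\label{Rs}
\end{gather}
\end{lem}

\begin{proof}
The kernel of $R^2$ is $\int_\C\rho(\xi,z')|z-\xi|^{-1}\dl(\xi)$. The substitution
$$
\xi=\tfrac12(z+z')+\tfrac14(z-z')(u+u^{-1}),\qquad|u|>1\ ,
$$
turns $d\lambda(\xi)/(|\xi-z||\xi-z'|)$ into $d\lambda(u)/|u|^2$. The integral of this form over the ellipse $|u|<4/(\varepsilon|z-z'|)$ is therefore $\log(16/(\varepsilon^2|z-z'|^2))$. Replacing the ellipse by the disc $|\xi|<1/\varepsilon$ changes it by a small term. Subtract the same expression for $\overline{z'}$. The integral of the difference outside the disc is small, so the kernel is $g(z,z')$ by Proposition \ref{fubini}(3).

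For $a=b$, inversion with centre $a$ reduces the left side of (\ref{kab}) to the previous integral, and gives $g(z,z')/(|z-a||z'-a|)$. This is the right side, because $\gamma(t,t')+\gamma(t,1/t')=-\log|4(z-z')|^2$.

For the remaining cases we use
\begin{equation}\label{basic}
2\int_\C\frac{d\lambda(\eta)}{(\eta^2-p^2)(\overline\eta^2-\overline q^2)}=\frac1{p\overline q}\log\Big|\frac{p+q}{p-q}\Big|^2\ .
\end{equation}
To prove it, write $2p/(\eta^2-p^2)=\partial\log|(\eta-p)/(\eta+p)|^2$, and apply Stokes' formula as in Lemma \ref{green}. Only the circles around $\pm q$ contribute.

Let $a\neq b$, and put $\eta_a=\mu_a(t)/\mu_a(t')$. The substitution $\eta^2=(\xi-z)/(\xi-z')$ and (\ref{basic}) give
$$
\int_\C\frac{\omega_a\ob_b\dl(\xi)}{|\xi-z||\xi-z'|}=\frac1{M_{ab}(t)M_{ab}(t')}\log\Big|\frac{\eta_0+\eta_1}{\eta_0-\eta_1}\Big|^2\ .
$$
Here $(\eta_0+\eta_1)/(\eta_0-\eta_1)=(tt'-1)/(t'-t)$. So the logarithm is $\gamma(t,t')-\gamma(t,1/t')$, and the integral is $k_{ab}(z,z')$. This proves (\ref{kab}).

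Similarly, the substitution $\eta^2=z-\xi$ gives $\int\omega_a\ob_b|\xi-z|^{-1}\dl=\log|t|^2/M_{ab}$, since $(\mu_0+\mu_1)/(\mu_0-\mu_1)=t$. This proves (\ref{Rs}).
\end{proof}

Put $\psi_0=Rs$ and $\psi_i=RV_{w_i}R\,\psi_{i-1}$. All kernels are positive on $\HH$, so we may regroup (\ref{chain}) as
\begin{equation}\label{regroup}
P^{\mm}(w)=4\int_\HH\psi_0\psi_k\dl\ .
\end{equation}

\subsection{Proof of theorem \ref{degree}}
We now work in the $t$-plane, with $\Sigma=\{0,1,-1\}$. Write $\Gamma\chi(t)=\int\gamma(t,t')\chi(t')\dl(t')$. For $a,b\in\{0,1\}$ and $1\leq i\leq k+1$, put
$$
\chi^{(i)}_{ab}=\psi_{i-1}\,M_{1-a,1-b}\,|t|^{-2}\ .
$$

\begin{lem}\label{induction}
Suppose that $\psi_{i-1}=\sum_{c,d}h_{cd}/M_{cd}$ with $h_{cd}\in\So_{D_{cd}}$. Let $D$ be the maximum of $D_{cd}+\delta_{ac}+\delta_{bd}$ over the non-zero terms. Then $\chi=\chi^{(i)}_{ab}$ is a convergent density, and $\Gamma\chi\in\So_D$. If $a\neq b$, then
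\begin{equation}\label{moment}
\int_\C\log|t|^2\,\chi\dl=-2\,(\Gamma\chi)(0)\ .
\end{equation}
\end{lem}

\begin{proof}
We have $\chi=\sum h_{cd}\,\tau_{ac}\overline\tau_{bd}$, where $\tau_{ac}=\mu_{1-a}/(t\mu_c)$. Explicitly,
$$
\tau_{01}=\tau_{10}=\frac1t,\qquad\tau_{00}=\frac2{t+1}-\frac1t,\qquad\tau_{11}=\frac2{t-1}-\frac1t\ .
$$
Thus $\chi$ is a density of depth at most $D$. If $a=b$, it is odd and hence convergent. Suppose that $a\neq b$. At $0$ and $\infty$, $\chi$ is the product of $\chi^{(i)}_{aa}$ and the smooth function $\overline\mu_{1-b}/\overline\mu_{1-a}$. At $\pm1$, the functions $\tau_{ac}$ and $\tau_{bd}$ have no common pole. So $\chi$ is again convergent.

Let $j$ be the map $t\mapsto\overline t$ if $a=b$, and $t\mapsto1/t$ if $a\neq b$. It preserves $\gamma$ and changes the sign of the measure $\chi\dl$. Hence $\int\chi\dl=0$, and
$$
\Gamma\chi=-\Uo\chi+C,\qquad C=\tfrac12\int_\C\log|t|^2\chi\dl\ .
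$$
By Corollary \ref{potential}, $\Gamma\chi\in\So_D+\Pe$ and $(\Gamma\chi)(\infty)=C$. Now $\Gamma\chi$ changes sign under $j$, which fixes $1$. So $(\Gamma\chi)(1)=0$. This forces the constant to have degree at most $D$, and thus $\Gamma\chi\in\So_D$. If $a\neq b$, the same symmetry gives $C=-(\Gamma\chi)(0)$.
\end{proof}

In the $z$-plane, $V_0=\omega_0\ob_0$, $V_1=\omega_1\ob_1$ and $V_2=\sum_{a,b}(-1)^{a+b}\omega_a\ob_b$. By (\ref{kab}) and Proposition \ref{fubini}(2),
\begin{equation}\label{psi}
\psi_i=\sum_{a,b}(-1)^{a+b}\,\frac{\Gamma\chi^{(i)}_{ab}}{M_{ab}}\ .
\end{equation}
The sum is over all four pairs if $w_i=2$, and over $a=b=w_i$ otherwise. Lemma \ref{induction} justifies the convergence at each step. The induction starts with (\ref{Rs}), where the numerators lie in $\So_0$ and have $a\neq b$. At the end, (\ref{regroup}), (\ref{Rs}) and (\ref{moment}) give
$$
P^{\mm}(w)=\frac1{2i}\int_\C\log|t|^2\big(\chi^{(k+1)}_{01}-\chi^{(k+1)}_{10}\big)\dl=i\,\big(\Gamma\chi^{(k+1)}_{01}-\Gamma\chi^{(k+1)}_{10}\big)(0)\ .
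$$

Consider pairs of binary sequences $a_0\ldots a_{k+1}$ and $b_0\ldots b_{k+1}$ such that
$$
a_0\neq b_0,\qquad a_{k+1}\neq b_{k+1},\qquad a_i=b_i=w_i\ \text{ whenever }w_i\neq2\ .
$$
Call two equal adjacent letters a repetition. We have shown that $\deg P^{\mm}(w)$ is at most the largest total number of repetitions in such a pair.

Suppose that $w$ has a letter other than $2$, and that the first such letter is $w_{r+1}$. The sequences $a_0\ldots a_{r+1}$ and $b_0\ldots b_{r+1}$ cannot both be constant, so together they have at most $2r+1$ repetitions. This part of $w$ contributes $r$ to $d_2(w)$. The same holds at the other end. In the middle, each sequence has at most as many repetitions as are counted by $d_2(w)$. Hence $\deg P^{\mm}(w)\leq2d_2(w)+2$. By Theorem \ref{formula} and (SV) the degree is odd, so
$$
\deg P^{\mm}(w)\leq2d_2(w)+1\ .
$$
The words which consist only of $2$'s are covered by (\ref{d1}), after relabelling. Since $P^{\mm}(w)$ is invariant under relabelling, the bound of Theorem \ref{degree} follows. Its last assertion is then (SV).

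\subsection{The rational coefficient}
Let $w$ be an alternating word in $0,1$ of length $k=n-3$. By Proposition \ref{graphs} and Theorem \ref{degree}, $I^{\mm}_{Z_n}=P^{\mm}(w)$ is a rational multiple of $\zeta^{\mm}(2n-3)$. The multiple is determined by the period, so the rest of the calculation is numerical. For $n=3$, formula (\ref{forest}) gives $\zsv(\x_0\x_1\x_0-\x_1\x_0\x_0)=6\zeta^{\mm}(3)$. Assume that $k\geq1$.

Put $t=e^{r+i\theta}$. By (\ref{Rs}), $|\mu_0\mu_1|^2\psi_0=r\sin\theta$. Therefore
$$
\sigma_a:=|\mu_{1-a}|^2\psi_0=\frac{2r\sin\theta}{\cosh r+(-1)^a\cos\theta}=4r\sum_{m\geq1}(-1)^{(1-a)(m-1)}e^{-m|r|}\sin m\theta\ .
$$
Because $w$ alternates, each step (\ref{psi}) after the first involves only $\tau_{01}=\tau_{10}=1/t$. It is a convolution with $\gamma$ on the cylinder, and
$$
P(w)=\int\sigma_{w_k}\cdot\big(\gamma^{*k}*\sigma_{w_1}\big)\,\frac{dr\,d\theta}{\pi}\ .
$$
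Convolution with $\gamma$ multiplies $e^{i\nu r}\sin m\theta$ by $4/(m^2+\nu^2)$. The Fourier transform of $re^{-m|r|}$ has modulus $4m|\nu|/(m^2+\nu^2)^2$. Finally, $w_1=w_k$ exactly when $n$ is even. Parseval's formula gives
\begin{align*}
P(w)&=\sum_{m\geq1}(-1)^{n(m-1)}\int_{\R}\frac{4^{n+1}m^2\nu^2}{(m^2+\nu^2)^{n+1}}\,\frac{d\nu}{2\pi}\\
&=4\frac{(2n-2)!}{n!\,(n-1)!}\sum_{m\geq1}\frac{(-1)^{n(m-1)}}{m^{2n-3}}\ .
\end{align*}
The last sum is $\zeta(2n-3)$ for even $n$, and $(1-2^{4-2n})\zeta(2n-3)$ for odd $n$. This is the coefficient in (\ref{IZ}), and Theorem \ref{main} is proved.

\end{document}
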